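\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\var}{\operatorname{var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title[A short proof of stability in globally coupled maps]{A short proof of the stability of the invariant distribution for globally coupled circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'alint, Keller, S\'elley and T\'oth proved that a continuum of expanding circle maps, weakly coupled through a discontinuous diffusive interaction, has an invariant density which attracts regular densities exponentially fast in the BV norm. We give a short, self-contained proof of their theorem. In an explicit norm equivalent to the BV norm, a single step of the nonlinear dynamics is a contraction. Existence, uniqueness, exponential convergence and Lipschitz dependence on the coupling strength therefore come from one inequality, and no spectral theory is needed.

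The argument also removes the original assumption relating the degree of the map to its expansion, and the admissible coupling strength depends on the initial density only through its variation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system of globally coupled maps studied by B\'alint, Keller, S\'elley and T\'oth in \cite{BKST}. Leaving the formulas to Section~\ref{s:results}, its ingredients are these:
\begin{itemize}
\item A state is a probability density $f$ on the circle, describing a continuum of sites.
\item In one time step the sites are moved first by a coupling map $\Phi^\eps_f$ of strength $\eps$, and then by an expanding map $T$. The resulting density is called $\cF_\eps(f)$.
\item The interaction is discontinuous, and as a result the derivative of $\Phi_f^\eps$ is only as regular as $f$.
\end{itemize}
The main theorem of \cite{BKST} says that for small $\eps$ the nonlinear operator $\cF_\eps$ has a fixed point which attracts regular densities exponentially fast in the BV norm. Our aim is to give a simpler proof of it.

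The first theorem of this type is due to Keller \cite{K00}, for smooth couplings. The discontinuous coupling was treated by S\'elley and B\'alint \cite{SB} when $T$ is the doubling map. For nonlinear $T$, the proof in \cite{BKST} builds on \cite{K00} and has four stages:
\begin{enumerate}
\item[(I)] a fixed point is found by Schauder's theorem, from an invariant compact set and an $L^1$ perturbation estimate for transfer operators;
\item[(II)] loss of memory for compositions of different transfer operators is deduced from a spectral gap, which is quoted from the literature;
\item[(III)] a second perturbation estimate is proved, this time in BV;
\item[(IV)] the distance to the fixed point is written as a sum over the past of the orbit and bounded by induction.
\end{enumerate}
The subject has grown since then; see the survey \cite{Ta}. S\'elley and Tanzi \cite{ST} proved linear response for smooth couplings, Galatolo \cite{G} gave an abstract framework, and Castorrini, Galatolo and Tanzi \cite{CGT} developed an approach through cone contraction. The scheme (I)--(IV) remains in use, for instance in the recent work \cite{BFP}. Closest to our argument are two papers in which the nonlinear operator itself is shown to contract. Bahsoun, Liverani and S\'elley \cite{BLS} do this for an iterate, in the setting of smoothly coupled Anosov maps. Ekstroem, Tanzi and Tenaglia \cite[Lemma 5.1]{ETT} do it for smoothly coupled expanding maps whose expansion is large compared with their distortion.

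We show that for the discontinuous coupling, and with no restriction on the distortion, one step of $\cF_\eps$ contracts the norm
\[
\|u\|_T=\var(u)+A\sum_{k=0}^{m-1}\|P_T^ku\|_1 .
\]
Here $P_T$ is the transfer operator of $T$, and $A$ and $m$ are explicit constants. The operator $P_T$ contracts this norm on functions of integral zero, by a telescoping of the sum. The coupling acts on the difference of two densities as a change of variable close to the identity, up to a relative error $O(\eps)$ in BV. Such a change of variable preserves the variation and hardly affects the $L^1$ terms, so the contraction survives. Banach's theorem then replaces (I), stages (II) and (IV) disappear, and a single identity, \eqref{identity} below, does the work of both perturbation estimates. What we need about $P_T$ is proved on the spot: the only theorems we invoke beyond calculus are those of Banach and Arzel\`a--Ascoli.

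Several ingredients are classical. Summing over iterates is the usual way to build an adapted norm \cite{M}. Tuning a weight so that a drift inequality and a Doeblin bound add up to a contraction is the idea of Hairer and Mattingly \cite{HM}; weighted sums of a strong and a weak norm are used for transfer operators in \cite{GNS}. Our drift inequality is that of Lasota and Yorke \cite{LY}, and our Doeblin bound is the standard bounded distortion argument. The principle that a perturbation need only be small from BV to $L^1$ is that of \cite{KL}. Invariant sets of densities with bounded logarithmic derivative are familiar from \cite{L}, and versions with higher derivatives are applied to coupled maps in \cite{BK}. Our contribution is the choice of a norm in which the iterates are measured in $L^1$ only, and its combination with \eqref{identity}.

Section~\ref{s:results} contains the model and the statements. The main theorem is proved in Section~\ref{s:proof1}, and the Lipschitz dependence of the fixed point on $\eps$ follows in Section~\ref{s:proof2}. Section~\ref{s:remarks} comments on the method. The synchronization theorem of \cite{BKST}, which concerns strong coupling and is independent of these results, is not considered here.

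\section{The model and the results}\label{s:results}

Let $\T=\mathbb{R}/\mathbb{Z}$. Integrals are taken with respect to Lebesgue measure, and a \emph{density} is a nonnegative function of integral one. Statements about derivatives of Lipschitz functions are meant almost everywhere. For Lipschitz $u:\T\to\mathbb{R}$ we put
\[
\var(u)=\int|u'|,\qquad \|u\|_{BV}=\|u\|_1+\var(u).
\]
The site map $T:\T\to\T$ is subject to one standing assumption:
\begin{enumerate}
\item[(T)] $T$ is of class $C^2$, its second derivative is Lipschitz, and $\omega=\min|T'|>1$.
\end{enumerate}

The interaction is the $1$-periodic function $g$ with $g(t)=t$ for $|t|<\frac12$ and $g(\frac12)=0$. For a Lipschitz density $f$ and $0\le\eps<1$, the coupling map is
\[
\Phi_f^\eps(x)=x+\eps\, Gf(x),\quad\text{where}\quad
Gu(x)=\int_\T g(y-x)u(y)\dd y=\int_{-1/2}^{1/2}t\,u(x+t)\dd t .
\]
The bound $|g|\le\frac12$ and an integration by parts give
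\begin{equation}\label{G}
|Gu|\le\tfrac12\|u\|_1,\qquad (Gu)'(x)=u\left(x+\tfrac12\right)-\int u .
\end{equation}
Hence $(\Phi_f^\eps)'\ge1-\eps$, and $\Phi_f^\eps$ is a diffeomorphism of $\T$ with Lipschitz derivative.

The transfer operator of a local diffeomorphism $F$ of $\T$ is
\[
P_Fu(y)=\sum_{F(x)=y}\frac{u(x)}{|F'(x)|}.
\]
The coupled system evolves by the operator
\[
\cF_\eps(f)=P_{T\circ\Phi_f^\eps}f=P_TP_{\Phi_f^\eps}f,
\]
which takes Lipschitz densities to Lipschitz densities. As in \cite{BKST}, we write $\cC_{R,S}^c$ for the set of $C^1$ densities $f$ with $\var(f)\le R$, $|f'|\le S$ and $\Lip(f')\le c$.

\begin{theo}\label{main}
There are $R^*,S^*,c^*,C>0$ and $\gamma\in(0,1)$ depending only on $T$, and for each $R>R^*$ a number $\eps^*=\eps^*(R)>0$, with the following property. If $S>S^*$, $c>c^*$ and $0\le\eps<\eps^*$, then $\cF_\eps$ has a fixed point $f_*^\eps\in\cC_{R,S}^c$, and
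\[
\|\cF_\eps^n(f_0)-f_*^\eps\|_{BV}\le C\gamma^n\|f_0-f_*^\eps\|_{BV}\qquad(n\ge0)
\]
for every Lipschitz density $f_0$ with $\var(f_0)\le R$, in particular for every $f_0\in\cC_{R,S}^c$.
\end{theo}

It follows that $f_*^\eps$ is the only fixed point in $\cC_{R,S}^c$. The next theorem describes how it varies with the coupling strength.

\begin{theo}\label{lip}
There is $L>0$, depending only on $T$, such that the fixed points of Theorem~\ref{main} satisfy
\[
\|f_*^\eps-f_*^{\eps'}\|_{BV}\le L|\eps-\eps'|\qquad(0\le\eps,\eps'<\eps^*).
\]
\end{theo}

These statements contain Theorems 1 and 2 of \cite{BKST}. There the number $N$ of branches of $T$ is also required to satisfy $N<\omega^2$, the initial density lies in $\cC_{R,S}^c$, and $\eps^*,C,\gamma,L$ are allowed to depend on all of $R$, $S$ and $c$.

\section{Proof of Theorem \ref{main}}\label{s:proof1}

We use a few elementary facts. A transfer operator is positive and preserves integrals, so $|P_Fu|\le P_F|u|$ and $\|P_Fu\|_1\le\|u\|_1$. If $u$ and $F'$ are Lipschitz, then so is $P_Fu$, and differentiation along the inverse branches gives
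\begin{equation}\label{der}
(P_Fu)'=P_F\big((u/F')'\big).
\end{equation}
Composition with a diffeomorphism $\Phi$ of $\T$ preserves the variation, and $\sup|u|\le\|u\|_{BV}$. Therefore
\begin{equation}\label{alg}
\|uv\|_{BV}\le2\|u\|_{BV}\|v\|_{BV},\qquad \|u\circ\Phi\|_{BV}\le2\|u\|_{BV}.
\end{equation}

Put $\sigma=1/T'$. Fix $\theta\in(1/\omega,1)$ and $D>\max\{1,\|\sigma'\|_\infty,\|\sigma''\|_\infty\}$, let
\[
a=\frac{D}{1-\theta},\qquad A=De^a,
\]
and fix an integer $m\ge1$ with $A\theta^m\le(1-\theta)/2$. With $C=Am$ we have
\begin{equation}\label{norm}
\|u\|_{BV}\ \le\ \|u\|_T:=\var(u)+A\sum_{k=0}^{m-1}\|P_T^ku\|_1\ \le\ C\|u\|_{BV}.
\end{equation}
Constants implied by the symbol $O(\cdot)$ will depend only on $T$.

\subsection{Existence of a fixed density}

Let $\cK$ be the set of $C^1$ densities $h$ with Lipschitz derivative such that
\[
|h'|\le ah,\qquad |h''|\le5a^2h .
\]
It contains the constant $1$. Each $h\in\cK$ takes the value $1$ somewhere, so the first condition gives $h\le e^a$. Thus
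\begin{equation}\label{incl}
\cK\subset\cC_{R^*,S^*}^{c^*},\qquad\text{where}\quad R^*=a,\quad S^*=ae^a,\quad c^*=5a^2e^a .
\end{equation}
The second condition says that $|h'(y)-h'(x)|\le5a^2\int_x^yh$ for $x<y$, so $\cK$ is closed in $C^1$. By the Arzel\`a--Ascoli theorem it is compact in $C^1$, hence complete for $\|\cdot\|_T$.

\begin{prop}\label{contr}
There are $\kappa\in(0,\frac12]$, $\gamma\in(0,1)$ and $K>0$, depending only on $T$, such that
\begin{equation}\label{key}
\|\cF_\eps(f)-\cF_{\eps'}(h)\|_T\le\gamma\|f-h\|_T+K|\eps-\eps'|
\end{equation}
whenever $\eps,\eps'\in[0,\frac12]$, $h\in\cK$, and $f$ is a Lipschitz density with $\eps\|f\|_{BV}\le\kappa$. If $0\le\eps\le\kappa/(1+a)$, then $\cF_\eps$ has a unique fixed point $f_*^\eps$ in $\cK$.
\end{prop}

The proof rests on three lemmas. The first deals with the site map, the second with the coupling, and the third with the invariance of $\cK$. The case $\eps'\ne\eps$ is needed only for Theorem~\ref{lip}.

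\begin{lem}\label{site}
If $u$ is Lipschitz and $\int u=0$, then $\|P_Tu\|_T\le\beta\|u\|_T$, where $\beta=1-\frac{1-\theta}{4C}$.
\end{lem}

\begin{proof}
By \eqref{der},
\begin{equation}\label{LY}
\var(P_Tu)\le\|(\sigma u)'\|_1\le\theta\var(u)+D\|u\|_1 .
\end{equation}

The points of $T^{-m}(0)$ cut $\T$ into open arcs $Z$, each mapped bijectively onto $\T\setminus\{0\}$ by $T^m$. The lengths of their images satisfy $|T^jZ|\le\theta^{m-j}$ for $0\le j\le m$. Since $|(\log|T'|)'|=|\sigma'T'|\le D|T'|$, the oscillation of $\log|(T^m)'|$ on $Z$ is at most $D\sum_{j=1}^m|T^jZ|\le a$. So any two values of the density $p_Z=P_T^m\mathbf 1_Z/|Z|$ on $\T\setminus\{0\}$ have ratio at most $e^a$, and $p_Z\ge e^{-a}$ there.

Let $u_Z=\int_Zu$ and $\bar u=\sum_Zu_Z\mathbf 1_Z/|Z|$. Then $\|u-\bar u\|_1\le\sum_Z|Z|\int_Z|u'|\le\theta^m\var(u)$. As $\sum_Zu_Z=0$, we can write $P_T^m\bar u=\sum_Zu_Z(p_Z-e^{-a})$, where $\|p_Z-e^{-a}\|_1=1-e^{-a}$. Consequently
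\begin{equation}\label{doeblin}
\|P_T^mu\|_1\le(1-e^{-a})\|u\|_1+\theta^m\var(u).
\end{equation}

The sum in \eqref{norm} telescopes, and \eqref{LY} and \eqref{doeblin} give
\begin{align*}
\|P_Tu\|_T-\|u\|_T&=\var(P_Tu)-\var(u)+A\big(\|P_T^mu\|_1-\|u\|_1\big)\\
&\le(\theta-1+A\theta^m)\var(u)+(D-Ae^{-a})\|u\|_1\le-\frac{1-\theta}{2}\var(u).
\end{align*}
Finally, $u$ has a zero, so $\|u\|_1\le\var(u)$ and $\|u\|_T\le2C\var(u)$.
\end{proof}

\begin{lem}\label{coupling}
There is $K>0$, depending only on $T$, such that
\[
\|P_{\Phi_f^\eps}f-P_{\Phi_h^{\eps'}}h\|_T\le\big(1+K\eps\|f\|_{BV}\big)\|f-h\|_T+K|\eps-\eps'|
\]
whenever $\eps,\eps'\in[0,\frac12]$, $h\in\cK$, and $f$ is a Lipschitz density with $\eps\|f\|_{BV}\le1$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_f^\eps$, $\Psi=\Phi_h^{\eps'}$, $H=P_\Psi h$ and
\[
u=f-h,\qquad w=P_\Phi f-H,\qquad v=\Phi-\Psi=G\big(\eps u+(\eps-\eps')h\big).
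\]
Since $\Phi',\Psi'\ge\frac12$, all the maps $\Psi+tv$ with $0\le t\le1$ are diffeomorphisms of $\T$. From $(P_\Phi f)\circ\Phi=f/\Phi'$ and $H\circ\Psi=h/\Psi'$ we get $w\circ\Phi=f/\Phi'-h/\Psi'-(H\circ\Phi-H\circ\Psi)$, that is,
\begin{equation}\label{identity}
w\circ\Phi-u=\Big(\frac1{\Phi'}-1\Big)u-\frac{h}{\Phi'\Psi'}\,v'-v\int_0^1H'\circ(\Psi+tv)\dd t .
\end{equation}

Each term on the right has a small factor. Indeed, by \eqref{G} and $\Phi'\ge\frac12$,
\begin{gather*}
\|1/\Phi'-1\|_{BV}\le4\|\Phi'-1\|_{BV}=4\eps\|f-1\|_{BV}\le8\eps\|f\|_{BV},\\
\|v\|_{BV}+\|v'\|_{BV}=O\big(\eps\|u\|_{BV}+|\eps-\eps'|\big).
\end{gather*}
The first line also shows that $1/\Phi'$, and likewise $1/\Psi'$, has BV norm $O(1)$. By \eqref{incl} the same is true of $h$, $h'$ and $\Psi''=\eps'h'(\cdot+\frac12)$. By \eqref{alg} it is then true of
\[
H'=\Big(\frac{h'}{(\Psi')^2}-\frac{h\Psi''}{(\Psi')^3}\Big)\circ\Psi^{-1},
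\]
and so of the integral in \eqref{identity}. Applying \eqref{alg} and \eqref{norm} to \eqref{identity}, and noting that $\|f\|_{BV}\ge1$, we obtain
\begin{equation}\label{reparam}
\|w\circ\Phi\|_T\le\|u\|_T+O\big(\eps\|f\|_{BV}\|u\|_T+|\eps-\eps'|\big).
\end{equation}

It remains to remove $\Phi$ from the left side. By \eqref{G} we have $|\Phi(x)-x|\le\eps/2$, so
\[
\|w\circ\Phi-w\|_1\le\int_\T\int_{x-\eps/2}^{x+\eps/2}|w'(y)|\dd y\dd x=\eps\var(w).
\]
Since $\var(w)=\var(w\circ\Phi)$ and $P_T$ does not increase $L^1$ norms, this gives
\[
\|w\|_T\le\|w\circ\Phi\|_T+Am\,\eps\var(w)\le(1+C\eps)\|w\circ\Phi\|_T .
\]
Together with \eqref{reparam}, this proves the lemma.
\end{proof}

\begin{lem}\label{cone}
There is $\eps_0\in(0,\frac12]$, depending only on $T$, such that $\cF_\eps(\cK)\subset\cK$ for $0\le\eps\le\eps_0$.
\end{lem}

\begin{proof}
Let $h\in\cK$, $\eps\le\frac12$, $\Phi=\Phi_h^\eps$ and $F=T\circ\Phi$. The function $s=1/F'=(\sigma\circ\Phi)/\Phi'$ has a Lipschitz derivative. By \eqref{G} and \eqref{incl}, the functions $\Phi'-1$, $\Phi''$ and $\Phi'''$ are $O(\eps)$ in $L^\infty$, so $s^{(j)}=\sigma^{(j)}\circ\Phi+O(\eps)$ for $j=0,1,2$. Since $\theta$ and $D$ were chosen with strict inequalities, there is $\eps_0$, independent of $h$, such that $|s|\le\theta$ and $|s'|,|s''|\le D$ for $\eps\le\eps_0$. Using $\theta a+D=a$ and $1\le D\le a$, we find
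\begin{gather*}
|(sh)'|\le(\theta a+D)h=ah,\\
|(s(sh)')'|=\big|s^2h''+3ss'h'+\big((s')^2+ss''\big)h\big|\le(5\theta a^2+3Da+2Da)h=5a^2h .
\end{gather*}
By \eqref{der}, the density $\cF_\eps(h)=P_Fh$ has the Lipschitz derivative $P_F((sh)')$ and the second derivative $P_F((s(sh)')')$. As $P_F$ is positive, their absolute values are at most $aP_Fh$ and $5a^2P_Fh$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contr}]
Choose $\kappa\in(0,\eps_0]$ so small that $\gamma:=\beta(1+K\kappa)<1$. The difference of two densities has integral zero, so Lemmas~\ref{site} and~\ref{coupling} give \eqref{key}. Every $f\in\cK$ has $\|f\|_{BV}\le1+a$. Hence, for $\eps\le\kappa/(1+a)$, Lemma~\ref{cone} and \eqref{key} with $\eps'=\eps$ show that $\cF_\eps$ is a contraction of the complete metric space $(\cK,\|\cdot\|_T)$. Banach's theorem provides the fixed point.
\end{proof}

\subsection{Convergence to the fixed density}

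Only one of the two densities in \eqref{key} has to belong to $\cK$. We take it to be $f_*^\eps$.

\begin{prop}\label{conv}
Let $R>R^*$ and $0\le\eps<\eps^*:=\kappa/\big(3C(1+R)\big)$. If $f_0$ is a Lipschitz density with $\var(f_0)\le R$, then $f_n=\cF_\eps^n(f_0)$ satisfies
\[
\|f_n-f_*^\eps\|_T\le\gamma^n\|f_0-f_*^\eps\|_T\qquad(n\ge0).
\]
\end{prop}

\begin{proof}
The fixed point exists because $\eps^*\le\kappa/(1+a)$. Both $f_0$ and $f_*^\eps$ have BV norm at most $1+R$. The inequality is trivial for $n=0$. If it holds for $n$, then by \eqref{norm}
\[
\|f_n\|_{BV}\le\|f_*^\eps\|_{BV}+C\|f_0-f_*^\eps\|_{BV}\le3C(1+R).
\]
So $\eps\|f_n\|_{BV}\le\kappa$, and \eqref{key} with $f=f_n$, $h=f_*^\eps$ and $\eps'=\eps$ gives the inequality for $n+1$.
\end{proof}

By \eqref{incl} we have $f_*^\eps\in\cC_{R,S}^c$, and by \eqref{norm} Proposition~\ref{conv} yields
\[
\|f_n-f_*^\eps\|_{BV}\le C\gamma^n\|f_0-f_*^\eps\|_{BV}.
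\]
This proves Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{lip}}\label{s:proof2}

Both fixed points lie in $\cK$, and $\eps\|f_*^\eps\|_{BV}\le\kappa$. So \eqref{key} applies to $f=f_*^\eps$ and $h=f_*^{\eps'}$, and reads
\[
\|f_*^\eps-f_*^{\eps'}\|_T\le\gamma\|f_*^\eps-f_*^{\eps'}\|_T+K|\eps-\eps'| .
\]
By \eqref{norm}, the theorem holds with $L=K/(1-\gamma)$. \qed

\section{Concluding remarks}\label{s:remarks}

\subsection{Choice of the norm}

Many norms equivalent to the BV norm make $P_T$ a contraction on functions of integral zero. This alone does not help, because $P_\Phi$ is far from the identity as an operator on BV for every diffeomorphism $\Phi\ne\mathrm{id}$: one can test it on a function whose support is disjoint from its image. In the usual adapted norm $\sum_k\|P_T^ku\|_{BV}$, the terms with $k\ge1$ may be small owing to cancellation between branches, and an arbitrarily small change of variable can destroy this cancellation when $u$ oscillates rapidly. In $\|u\|_T$ the variation is applied only to $u$ itself, where a change of variable has no effect. All cancellation is recorded in $L^1$, where it is stable.

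\subsection{Relation to other works and an open problem}

Formula \eqref{G}, the observation that $\Phi_f^\eps$ depends only on the product $\eps f$, and the idea of deducing Lipschitz dependence on $\eps$ from a contraction estimate all come from \cite{BKST}. In that paper the assumption $N<\omega^2$ enters when the $N$ branches of $(P_Fh)'$ are bounded one by one in the supremum norm. In Lemma~\ref{cone} the derivatives are compared with $h$ pointwise, so the branches add up to $P_Fh$ and their number plays no role. We also never need $\cC_{R,S}^c$ to be invariant, since the contraction itself keeps the orbit bounded in BV.

Our threshold $\eps^*$ is of order $1/R$. This reflects the discontinuity of $g$: by \eqref{G}, the variation of $(\Phi_f^\eps)'$ equals $\eps\var(f)$, whereas for a smooth interaction it is $O(\eps)$ uniformly in $f$. The present argument does not decide whether, for all sufficiently small $\eps>0$, every Lipschitz density is attracted to $f_*^\eps$.

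\end{document}
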